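\documentclass[11pt]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\gl{\mathfrak{gl}}
\newcommand\lie[1]{{\mathfrak{#1}}}
\newcommand\LL{\mathcal L}
\newcommand\ubar{\overline{\lie u}}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\sgn{sgn}

\title[Composition factors of Verma modules]{Composition factors of Verma modules over $\gl(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$}
\author{Claude}
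\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simple subquotients of the Verma modules of $\gl(\infty)$, $\lie{sl}(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$, with their multiplicities, for every splitting Borel subalgebra and every highest weight. This was previously known for Dynkin Borel subalgebras. Each simple subquotient has a highest weight, though in general only with respect to a different Borel subalgebra. Its multiplicity is finite and equals a parabolic Kazhdan--Lusztig multiplicity of a finite dimensional reductive Lie algebra. We deduce criteria for a Verma module to be simple and to have finite length, and we find Verma modules with a continuum of non-isomorphic simple subquotients.

\noindent\textbf{Keywords:} finitary Lie algebras, Verma modules, Kazhdan--Lusztig multiplicities, large annihilator condition.
\end{abstract}

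\maketitle

\section{Introduction}

The Lie algebras $\gl(\infty)$, $\lie{sl}(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$ are direct limits of classical Lie algebras, from which they inherit root decompositions and a highest weight theory. This theory was treated systematically by Dimitrov and Penkov \cite{DP99}; see also the monograph \cite{PH22}. Its main new feature is the abundance of Borel subalgebras. Those containing a given splitting Cartan subalgebra are described by total orders on a countable set $I$, and there is a continuum of order types. A weight is an arbitrary function $\lambda\colon I\to\CC$. An order and a weight determine a Verma module $M(\lambda)$, and the first two questions about it are the classical ones. When is it simple? Which simple modules occur in it, and how often?

Both questions were answered by Nampaisarn \cite{Nam17} for \emph{Dynkin} Borel subalgebras, which correspond to the orders that embed in $\ZZ$. In this case the criterion of Bernstein, Gelfand and Gelfand and the Kazhdan--Lusztig multiplicities carry over from finite rank. Coulembier and Penkov \cite{CP19} developed the corresponding category $\mathcal O$ further. Beyond the Dynkin case, Penkov and Serganova \cite{PS19} and Zadunaisky \cite{Zad22} studied categories of modules satisfying a large annihilator condition (LAC). They work with particular orders, and with weights that are almost constant on each of finitely many blocks. Their categories contain certain parabolic quotients of $M(\lambda)$, but not $M(\lambda)$ itself. For arbitrary orders, Penkov and Petukhov \cite{PP16} determined which simple highest weight $\lie{sl}(\infty)$-modules have a nonzero annihilator. To our knowledge the two questions above have remained open for general orders.

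The usual methods break down because a root may be a sum of positive roots in infinitely many ways. Weight spaces of $M(\lambda)$ are then infinite dimensional, and the half-sums of positive roots of finite rank subalgebras do not stabilise. Worse, a subquotient of $M(\lambda)$ need not have any highest weight vector. For $I=\QQ$ the module $M(0)$ is reducible, and yet the trivial module is its only simple highest weight subquotient. So it is not even clear what should index the composition factors.

Our starting point is the mechanism behind \cite{Zad22}. There one imposes the LAC only over a Levi subalgebra $\gl(\infty)^n$, and orders each block as $1,2,\ldots,-2,-1$, so that tensor modules have highest weights. Two weights that are linked in all large ranks can only differ by \emph{finite} roots \cite[Lemma 3.1]{Zad22}, an argument which goes back to \cite[Lemma 4.10]{PS19}. Multiplicities can then be read off from the subalgebra spanned by the finite roots. We run this mechanism in the opposite direction. A uniform version of the linkage argument shows that every simple subquotient of a Verma module \emph{automatically} satisfies the LAC over a suitable Levi subalgebra, which depends on the subquotient. After reordering the blocks of that subalgebra the subquotient acquires a highest weight.

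This leads to a complete answer to both questions. Consider the ways of cutting $I$ into an initial and a final segment. Call a cut wild if on one of its sides $\lambda$ does not become constant as we approach the cut. We first show that all submodules of $M(\lambda)$ are parabolically induced across the wild cuts (Theorem \ref{thm:wild}). Next, wherever $\lambda$ does become constant and no element of $I$ is closest to the cut, we insert an infinite sequence of new indices. This produces a larger ordered set $\widehat I$, which may be uncountable. Our main result, Theorem \ref{thm:main}, says that the simple subquotients of $M(\lambda)$ are indexed by sums of finite roots of $\widehat I$, and that their multiplicities are parabolic Kazhdan--Lusztig multiplicities. It follows that $M(\lambda)$ is simple if and only if $\lambda$ is antidominant for the finite roots and is constant on no infinite interval. At the other extreme, for $I=\QQ$ the module $M(0)$ has a different simple subquotient for each irrational number.

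Weights that are constant on intervals also govern the results of \cite{PP16}, and the LAC itself comes from \cite{DCPS16}. The two arguments we take from \cite{Zad22} are reproved, in the generality we need, as Lemmas \ref{lem:link} and \ref{lem:trunc}. Apart from the description of splitting Borel subalgebras, our proofs only rely on the theory of category $\mathcal O$ in finite rank.

\medskip

Section \ref{s:gen} fixes notation. Section \ref{s:cuts} introduces cuts and collects the basic facts on finite roots and constant intervals. In Section \ref{s:wild} we prove the induction theorem, leaving one computation to an appendix to that section. Section \ref{s:lac} establishes the LAC. In Section \ref{s:main} we construct the simple subquotients, compute their multiplicities and draw some consequences.

\section{Generalities}\label{s:gen}

\subsection{Notation}
We work over $\CC$. An \emph{interval} of a totally ordered set is a convex subset, which need not have endpoints. We write $[i,j]=\{k\mid i\le k\le j\}$.

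Let $X$ be a module and $L$ a simple module. We denote by $[X:L]$ the supremum, over all finite filtrations of $X$, of the number of layers isomorphic to $L$. By the Schreier refinement theorem this is additive on short exact sequences. If $X$ is a directed union of submodules and $[X:L]\neq0$, then $[X':L]\ne0$ for one of these submodules $X'$. Every nonzero module has a simple subquotient, so the length of $X$ is $\sum_L[X:L]$.

\subsection{The Lie algebras $\lie g(I)$}
Fix one of the types $A,B,C,D$, and let $I$ be a totally ordered set of any cardinality. In type $A$ let $\lie g(I)$ be the Lie algebra of finitary $I\times I$ matrices. In the other types let it be the finitary orthogonal or symplectic Lie algebra of a space with a hyperbolic basis indexed by two copies of $I$, with one additional basis vector in type $B$. A bijection of sets $I'\to I$ induces an isomorphism $\lie g(I')\to\lie g(I)$ by relabelling the basis.

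Write $\lie g=\lie g(I)$. The diagonal Cartan subalgebra $\lie h$ has a standard basis $(h_i)_{i\in I}$, with coordinate functionals $\eps_i$. For $\lambda\in\lie h^*$ we put $\lambda_i=\lambda(h_i)$. If $\gamma\in\lie h^*$ has finite support we set $(\gamma,\lambda)=\sum_i\gamma_i\lambda_i$ and $\|\gamma\|=\sum_i|\gamma_i|$. The positive roots are
\begin{align*}
&\eps_i-\eps_j\quad(i<j)\quad\text{in all types}, &&\eps_i\quad\text{in type }B,\\
&\eps_i+\eps_j\quad(i<j)\quad\text{in types }B,C,D, &&2\eps_i\quad\text{in type }C.
\end{align*}
They define a Borel subalgebra $\lie b$, and we denote by $\Lambda^+=\Lambda^+(I)$ the monoid they generate. For a positive root $\alpha$ we let $e_\alpha,f_\alpha$ be root vectors of weights $\alpha,-\alpha$ belonging to an $\lie{sl}(2)$-triple. For $J\subset I$ we let $\gl(J)$ be the span of the $h_i$ and of the root spaces of the $\eps_i-\eps_j$, with $i,j\in J$.

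A Borel subalgebra is \emph{splitting} if it contains a splitting Cartan subalgebra. Every pair consisting of $\gl(\infty)$, $\lie o(\infty)$ or $\lie{sp}(\infty)$ and a splitting Borel subalgebra is isomorphic to $(\lie g(I),\lie b)$ for some type and some countable order $I$; see \cite{DP99,PH22}. The case of $\lie{sl}(\infty)$ needs no separate treatment. Its Verma modules are restrictions of those of $\gl(\infty)$. Since $\lie h\cap\lie{sl}(\infty)$ separates the points of the root lattice, restriction changes neither the submodules nor the isomorphisms between subquotients of a given Verma module.

\subsection{Verma modules and finite rank subalgebras}
We fix a weight $\lambda$ for the rest of the paper. Let $M(\lambda)=\Ind_{\lie b}^{\lie g}\CC_\lambda$, with highest weight vector $v$, and let $L(\lambda)$ be its simple quotient. A subscript will indicate the analogous modules over other Lie algebras.

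For a finite set $F\subset I$ let $\lie g_F$ be the sum of $\lie h$ and the root spaces of the roots supported in $F$. It is the direct sum of a finite dimensional reductive Lie algebra and a central subalgebra, so the theory of \cite{Hum08} applies to it. Let $\rho_F$ be the half-sum of its positive roots. The $\lie g_F$-module $M_F=U(\lie g_F)v$ is a Verma module, and $M(\lambda)$ is the union of the $M_F$. If $L_{\lie g_F}(\lambda-\gamma)$ is a subquotient of $M_F$, then $\gamma$ is a sum of positive roots of $\lie g_F$, and comparing eigenvalues of the Casimir element gives
\begin{equation}\label{eq:cas}
2(\gamma,\rho_F)=(\gamma,\gamma)-2(\gamma,\lambda).
\end{equation}

\section{Cuts and intervals}\label{s:cuts}

\subsection{Cuts and spans}
A \emph{cut} is a nonempty initial segment $c\subset I$. In type $A$ we also require $c\ne I$. The cuts \emph{adjacent} to $i\in I$ are those of the sets $\{j\mid j<i\}$ and $\{j\mid j\le i\}$ which are cuts. Each cut defines a $\ZZ$-grading of $\lie g$ through
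\[
d_c(\gamma)=\sum_{i\in c}\gamma_i .
\]
We have $d_c(\gamma)\ge0$ for $\gamma\in\Lambda^+$, and we say that $\gamma$ \emph{crosses} $c$ if $d_c(\gamma)>0$.

The \emph{span} of $\gamma\in\Lambda^+$ is the set $\spn(\gamma)$ of those $i\in I$ such that $\gamma$ crosses a cut adjacent to $i$. For $i<j$ the span of $\eps_i-\eps_j$ is $[i,j]$, and the span of each of $\eps_i+\eps_j$, $\eps_i$ and $2\eps_i$ is $\{k\mid k\ge i\}$. From the definition,
\begin{equation}\label{eq:span}
\spn(\gamma+\gamma')=\spn(\gamma)\cup\spn(\gamma')\qquad(\gamma,\gamma'\in\Lambda^+).
\end{equation}
In particular the span of $\gamma$ contains its support.

\subsection{Finite roots}
A positive root is \emph{finite} if its span is finite. The first lemma is the linkage argument of \cite{PS19,Zad22}.

\begin{lem}\label{lem:link}
If $L(\lambda-\gamma)$ is a subquotient of $M(\lambda)$, then $\gamma\in\Lambda^+$ and $\spn(\gamma)$ is finite.
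\end{lem}
\begin{proof}
Lift the highest weight vector of $L(\lambda-\gamma)$ to a weight vector $w\in M(\lambda)$. For all large $F$ we have $w\in M_F$, and then $L_{\lie g_F}(\lambda-\gamma)$ is a quotient of $U(\lie g_F)w$. Thus $\gamma\in\Lambda^+$, and by \eqref{eq:cas} the number $(\gamma,\rho_F)$ does not depend on $F$ when $F$ is large. On the other hand the usual formulas for $\rho_F$ give $(\alpha,\rho_F)\ge|F\cap\spn(\alpha)|-1$ for every positive root $\alpha$ of $\lie g_F$. So when $\gamma$ is written as a sum of positive roots, all of them are finite.
\end{proof}

Given a finite set $K\subset I$, let $\lie s_K$ be the sum of $\lie h$ and the root spaces of the roots $\pm\alpha$ with $\alpha$ positive and $\spn(\alpha)\subset K$. By \eqref{eq:span} it is a standard Levi subalgebra of $\lie g_K$. If $X$ is a weight module with weights in $\lambda-\Lambda^+$, we set
\[
X^K=\bigoplus_{\spn(\gamma)\subset K}X_{\lambda-\gamma}.
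\]
This is an exact functor to $\lie s_K$-modules. It plays the role of the top component in \cite[Proposition 6.4]{Zad22}.

\begin{lem}\label{lem:trunc}
Let $X$ be a quotient of $M(\lambda)$, and let $\gamma\in\Lambda^+$ have its span in $K$. Then $[X:L(\lambda-\gamma)]=[X^K:L_{\lie s_K}(\lambda-\gamma)]$.
\end{lem}
\begin{proof}
Let $Y$ be a weight module with weights in $\lambda-\Lambda^+$. By \eqref{eq:span}, the positive root vectors outside $\lie s_K$ kill $Y^K$. By the PBW theorem and \eqref{eq:span} again, $(U(\lie g)Z)^K=Z$ for every $\lie s_K$-submodule $Z\subset Y^K$.

The $\lie s_K$-module $X^K$ is a quotient of a Verma module, so it has a composition series $0=Z_0\subset\cdots\subset Z_n=X^K$, with layers $L_{\lie s_K}(\mu_a)$. Put $X_a=U(\lie g)Z_a$, so that $X_n=X$. Then $X_a/X_{a-1}$ is a highest weight module of weight $\mu_a$, and $(X_a/X_{a-1})^K=L_{\lie s_K}(\mu_a)$. Its maximal proper submodule $Y$ therefore has $Y^K=0$, and so $[Y:L(\lambda-\gamma)]=0$. Hence $[X:L(\lambda-\gamma)]$ is the number of $a$ with $\mu_a=\lambda-\gamma$.
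\end{proof}

\subsection{Constant intervals}
Let $J_1,\dots,J_n$ be disjoint intervals. Then $\lie p=\lie b+\sum_a\gl(J_a)$ is a parabolic subalgebra. Its Levi factor is $\lie h+\sum_a\gl(J_a)$, and its nilradical is spanned by the remaining positive root spaces.

An interval $J$ is \emph{constant} if $\lambda$ is constant on it. In that case we let $N(J)\subset M(\lambda)$ be the submodule generated by the vectors $f_\alpha v$, with $\alpha$ a positive root of $\gl(J)$. If all the $J_a$ are constant, then $\lambda$ extends to a character of $\lie p$ and
\begin{equation}\label{eq:par}
M(\lambda)\Big/\sum_aN(J_a)=\Ind_{\lie p}^{\lie g}\CC_\lambda .
\end{equation}
The root vectors of each $\gl(J_a)$ act locally nilpotently on this module. It also satisfies the LAC with respect to $\bigoplus_a\gl(J_a)$: for each vector there is a finite set $F$ such that the derived subalgebras of the $\gl(J_a\setminus F)$ kill it. Notice that the right hand side of \eqref{eq:par} does not depend on the order \emph{within} each $J_a$. We will need a related fact for simple modules.

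\begin{lem}\label{lem:twist}
Let $B$ be an infinite interval. Let $\mu$ be a weight which is constant on a cofinite subset of $B$, and such that $\mu_i-\mu_j\in\ZZ_{\ge0}$ for all $i<j$ in $B$. Then the twist of $L(\mu)$ by any permutation of $B$ is isomorphic to $L(\mu)$.
\end{lem}
\begin{proof}
Let $B_0$ be the largest cofinite subset of $B$ on which $\mu$ is constant. It is an interval. Since $L(\mu)$ is the unique simple quotient of $\Ind_{\lie b+\gl(B_0)}^{\lie g}\CC_\mu$, the claim holds for permutations of $B_0$. These and the transpositions generate the group of all permutations of $B$, so it remains to treat the transposition of two elements $i<j$ of $B$.

The simple $\gl(B\cap F)$-modules of highest weight $\mu$ are finite dimensional, and their direct limit $E$ is a highest weight module over $\lie h+\gl(B)$. The root vectors of $\gl(B)$ act locally nilpotently on $\Ind_{\lie b+\gl(B)}^{\lie g}E$, and hence on its quotient $L(\mu)$. So for $\alpha=\eps_i-\eps_j$ the module $L(\mu)$ is isomorphic to its twist by $\exp(\ad e_\alpha)\exp(-\ad f_\alpha)\exp(\ad e_\alpha)$. This automorphism differs from the transposition by one that fixes $\lie h$ pointwise. The latter preserves $\lie b$ and $\mu$, and therefore preserves the isomorphism class of $L(\mu)$.
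\end{proof}

\subsection{Wild cuts and tame roots}
The \emph{lower side} of a cut $c$ is $c$ itself, and its \emph{upper side} is $I\setminus c$, provided this set is nonempty. A \emph{neighbourhood} of the lower side is a nonempty final segment of it. A neighbourhood of the upper side is a nonempty initial segment of it.

\begin{defn}
A side of a cut is \emph{wild} if it has no constant neighbourhood. It is an \emph{end} if it has a constant neighbourhood and all its neighbourhoods are infinite. A cut is wild if it has a wild side. A positive root is \emph{tame} if it crosses no wild cut.
\end{defn}

Singletons are constant, so neither a wild side nor an end has an element closest to the cut. In both cases there are neighbourhoods avoiding any given finite set.

\begin{lem}\label{lem:tame}
The span of a tame root is a finite union of constant intervals.
\end{lem}
\begin{proof}
Let $K$ be the span and $i$ its least element. Let $K_1$ be the set of $k\in K$ such that $[i,k]$ is a finite union of constant intervals. If $K$ has a greatest element and it lies in $K_1$, we are done. Otherwise $c=\{j\mid j<i\}\cup K_1$ is a cut crossed by the root, so it is not wild. Since its lower side has a constant neighbourhood, $K_1$ is a finite union of constant intervals. If $K_1\neq K$, then the upper side has a constant neighbourhood contained in $K\setminus K_1$. The elements of that neighbourhood would lie in $K_1$, which is absurd.
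\end{proof}

\section{Verma modules: induction across wild cuts}\label{s:wild}

\subsection{A single cut}
Let $c$ be a wild cut. Write $\lie g=\ubar\oplus\lie l\oplus\lie u$ for the decomposition into parts of negative, zero and positive degree for $d_c$. Then $M(\lambda)=U(\ubar)\ot M_{\lie l}(\lambda)$, and $M_{\lie l}(\lambda)$ is the sum of the weight spaces of weights $\lambda-\gamma$ with $d_c(\gamma)=0$.

\begin{lem}\label{lem:inv}
Let $Z$ be a quotient of $M_{\lie l}(\lambda)$. The space of $\lie u$-invariants in $\Ind_{\lie l\oplus\lie u}^{\lie g}Z=U(\ubar)\ot Z$ is $1\ot Z$.
\end{lem}

The proof is a direct computation, given in the appendix to this section.

\begin{prop}\label{prop:onecut}
Every submodule $X\subset M(\lambda)$ equals $U(\ubar)\ot X^0$, where $X^0=X\cap M_{\lie l}(\lambda)$.
\end{prop}
\begin{proof}
Put $Z=M_{\lie l}(\lambda)/X^0$, and let $Y$ be the image of $X$ in $U(\ubar)\ot Z$. Then $Y\cap(1\ot Z)=0$. If $Y\ne0$, take a weight $\lambda-\gamma$ of $Y$ with $d_c(\gamma)$ minimal. Its weight space is killed by $\lie u$, which contradicts Lemma \ref{lem:inv}.
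\end{proof}

\subsection{All wild cuts at once}
Let $\lie t$ be the sum of $\lie h$ and the root spaces of the tame roots and their negatives. This is the part of $\lie g$ of degree zero for all wild cuts. Hence $\lie q=\lie t+\lie b$ is a parabolic subalgebra with Levi factor $\lie t$, and $M(\lambda)=\Ind_{\lie q}^{\lie g}M_{\lie t}(\lambda)$.

\begin{thm}\label{thm:wild}
The map $X\mapsto X\cap M_{\lie t}(\lambda)$ is an isomorphism from the lattice of submodules of $M(\lambda)$ to that of $M_{\lie t}(\lambda)$, with inverse $\Ind_{\lie q}^{\lie g}$. In particular $L(\lambda)=\Ind_{\lie q}^{\lie g}L_{\lie t}(\lambda)$.
\end{thm}
\begin{proof}
By the PBW theorem $(\Ind_{\lie q}^{\lie g}Y)\cap M_{\lie t}(\lambda)=Y$ for every submodule $Y\subset M_{\lie t}(\lambda)$. It is therefore enough to show that each submodule $X$ is generated by $X\cap M_{\lie t}(\lambda)$.

Fix a finite set $F$. Choose wild cuts $c_1,\dots,c_n$ such that each positive root of $\lie g_F$ which is not tame crosses one of them. Let $M_F^a$ be the sum of the weight spaces $(M_F)_{\lambda-\gamma}$ such that $\gamma$ crosses none of $c_1,\dots,c_a$. Thus $M_F^0=M_F$ and $M_F^n\subset M_{\lie t}(\lambda)$.

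Let $w\in X\cap M_F^{a-1}$. By the PBW theorem $w=\sum_j u_jw_j$, where $w_j\in M_F^a$ and the $u_j$ are linearly independent elements of the algebra $U(\ubar)$ attached to $c_a$. Proposition \ref{prop:onecut} shows that each $w_j$ lies in $X$. By induction $X\cap M_F$ is contained in the submodule generated by $X\cap M_F^n$. Since $F$ was arbitrary, the result follows.
\end{proof}

\begin{rmk}
If no infinite interval is constant, the tame roots are exactly the finite ones. In that case every quotient of $M(\lambda)$ is induced from the subalgebra spanned by the finite roots. A statement of this form appears in \cite[Proposition 6.4(iii)]{Zad22} for weights which do have infinite constant intervals. There it fails, as the trivial module shows, and we make no use of it.
\end{rmk}

\section*{Appendix: the computation behind Lemma \ref{lem:inv}}

\subsection{The operators $\partial_{\theta\eta}$}
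Let $w\in U(\ubar)\ot Z$ be killed by $\lie u$. For a finite set $F$ write $\ubar_F,\lie l_F,\lie u_F$ for the intersections of $\ubar,\lie l,\lie u$ with $\lie g_F$, and $Z_F$ for the image of $U(\lie l_F)v$ in $Z$. Fix $F$ with $w\in U(\ubar_F)\ot Z_F$.

A wild side of $c$ has a neighbourhood disjoint from $F$. In it we choose $k,k'$ with $\lambda_k\ne\lambda_{k'}$. Put $s=1$ if this is the lower side and $s=-1$ if it is the upper side. Let $E$ be the set of weights $\eta$ supported in $F$, possibly zero, such that $s\eps_k+\eta$ is a root. Split it as $E_+\sqcup E_0\sqcup E_-$ according to the sign of $d_c(s\eps_k+\eta)$. For $\eta\in E$ choose root vectors $y_\eta$ and $z_\eta$ of weights $s\eps_k+\eta$ and $-(s\eps_k+\eta)$.

The span of the $y_\eta$ is stable under $\ad\lie g_F$. By the PBW theorem there are unique linear operators $\partial_{\theta\eta}$ on $U(\ubar_F)$ such that
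\[
y_\theta\,u=\sum_{\eta\in E}\partial_{\theta\eta}(u)\,y_\eta\qquad(\theta\in E,\ u\in U(\ubar_F)).
\]
The transposition of $k$ and $k'$ fixes the root vectors of $\lie g_F$ and the $h_i$ with $i\in F$. We use it to transport the $y_\eta$ and $z_\eta$ to the index $k'$. The sets $E_+,E_0,E_-$ and the operators $\partial_{\theta\eta}$ are then the same for $k$ and $k'$.

\subsection{The operators that kill $w$}
Fix $\theta\in E_+$ and put $w_\eta=(\partial_{\theta\eta}\ot1)w$. We claim that $w_\eta=0$ for all $\eta\in E_0\cup E_-$.

For $\eta\in E_+$ the vector $y_\eta$ lies in $\lie u$, so it kills both $w$ and $1\ot Z$. Hence
\[
0=y_\theta w=\sum_{\eta\in E_0}(1\ot y_\eta)w_\eta+\sum_{\eta\in E_-}(r_\eta\ot1)w_\eta ,
\]
where $r_\eta$ is right multiplication by $y_\eta$ in $U(\ubar)$. By the PBW theorem the sum of $U(\ubar_F)$ and the subspaces $U(\ubar_F)y_\eta$, for $\eta\in E_-$, is direct. Therefore $w_\eta=0$ for $\eta\in E_-$, and
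\begin{equation}\label{eq:zero}
\sum_{\eta\in E_0}(1\ot y_\eta)w_\eta=0 .
\end{equation}

The index $k$ is closer to the cut than any element of $F$ on its side. So each negative root $\nu$ of $\lie l_{F\cup\{k\}}$ satisfies $s\nu_k\ge0$, and the same inequality holds whenever $\lambda+\nu$ is a weight of $Z_{F\cup\{k\}}$. It follows that $z_\zeta Z_F=0$ for all $\zeta\in E_0$. For $\zeta,\eta\in E_0$ we can write
\[
[z_\zeta,y_\eta]=g_{\zeta\eta}+\delta_{\zeta,\eta}\,t_\zeta h_k ,
\]
where $g_{\zeta\eta}$ is a combination of root vectors of $\lie l_F$ and of the $h_i$ with $i\in F$. The scalar $t_\zeta$ is nonzero, because $[z_\zeta,y_\zeta]$ is a nonzero multiple of the coroot of $s\eps_k+\zeta$.

Now apply the linear map $1\ot z_\zeta$ to \eqref{eq:zero}. Since $h_k$ acts on $Z_F$ by $\lambda_k$, we get
\[
\sum_{\eta\in E_0}(1\ot g_{\zeta\eta})w_\eta+t_\zeta\lambda_k\,w_\zeta=0 .
\]
The same argument for $k'$ gives the same equation with $\lambda_{k'}$ in place of $\lambda_k$. Subtracting the two we obtain $w_\zeta=0$, and the claim is proved.

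\subsection{Conclusion}
For $\theta\ne\eta$ the operator $\partial_{\theta\eta}$ lowers the PBW filtration by one. On the symmetric algebra $S(\ubar_F)$ it induces the derivation which sends $f\in\ubar_F$ to the coefficient of $y_\eta$ in $[y_\theta,f]$. If $\theta-\eta$ is a root $\alpha$ of $\lie u_F$, this derivation is a nonzero multiple of $\partial/\partial f_\alpha$.

Let $\alpha$ be any root of $\lie u_F$, and pick $a\in F\cap c$ with $\alpha_a>0$. Then $\eps_k+\alpha-\eps_a$ is a root. Set
\[
(\theta,\eta)=\begin{cases}(\alpha-\eps_a,\,-\eps_a)&\text{if }s=1,\\ (\eps_a,\,\eps_a-\alpha)&\text{if }s=-1.\end{cases}
\]
In both cases $\theta\in E_+$, $\eta\in E_0\cup E_-$ and $\theta-\eta=\alpha$. By the claim, the leading term of $w$ in $S(\ubar_F)\ot Z_F$ is killed by all the $\partial/\partial f_\alpha$. So it has degree zero, that is, $w\in1\ot Z$. This proves Lemma \ref{lem:inv}.\qed

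\section{Verma modules: the large annihilator condition}\label{s:lac}

Throughout this section $L$ is a simple subquotient of $M(\lambda)$. By Theorem \ref{thm:wild} it has a weight $\lambda-\beta$ where $\beta$ is a sum of tame roots. By Lemma \ref{lem:tame} the set $\spn(\beta)$ is a finite union of constant intervals, so $\lambda$ is bounded on it. We fix a nonzero vector $x\in L_{\lambda-\beta}$, and a finite set $F_0$ such that $x$ lifts to a weight vector of $M_{F_0}$.

\subsection{A uniform linkage bound}
The vector $x$ need not be a highest weight vector, and the simple quotients of $U(\lie g_F)x$ change with $F$. We show that their highest weights nevertheless stay at bounded height below $\lambda$.

\begin{prop}\label{prop:height}
There is a constant $C$ with the following property. If $F\supset F_0$ is finite and $L_{\lie g_F}(\lambda-\gamma)$ is a quotient of $U(\lie g_F)x$, then $(\gamma,\rho_F)\le C$.
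\end{prop}
\begin{proof}
Let $d$ be the sum of the $d_c$ over the cuts adjacent to elements of $F_0$, together with the cut $c=I$ in types $B,C,D$. Write $\lie g_F=\ubar\oplus\lie l\oplus\lie u$ according to the sign of $d$. Every root of $\lie l$ has the form $\eps_i-\eps_j$ with $i,j\notin F_0$. So the positive root vectors of $\lie l$ commute with the root vectors of $\lie g_{F_0}$, and hence kill $x$.

Put $L'=L_{\lie g_F}(\lambda-\gamma)$, and let $x'\ne0$ be the image of $x$ in $L'$. As $L'$ is a subquotient of $M_F$ and has $\lambda-\beta$ as a weight, both $\gamma$ and $\beta-\gamma$ lie in $\Lambda^+$. Thus $e=d(\beta-\gamma)$ is at most $d(\beta)$. By \eqref{eq:span} the support of $\gamma$ lies in $\spn(\beta)$.

The component of $L'$ of top degree for $d$ is a highest weight $\lie l$-module of weight $\lambda-\gamma$. Since $L'=U(\ubar)U(\lie u)U(\lie l)x'$, this component equals $U(\lie u)_eU(\lie l)x'$, where $U(\lie u)_e$ is the part of degree $e$. Therefore $L_{\lie l}(\lambda-\gamma)$ is a quotient of
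\[
U(\lie u)_e\ot M_{\lie l}(\lambda-\beta).
\]
By \cite[Theorem 3.6]{Hum08} this module has a finite filtration with layers $M_{\lie l}(\lambda-\beta+\nu)$, where $\nu$ runs over the weights of $U(\lie u)_e$. A simple quotient of it is a quotient of one of the layers. Hence $\gamma=\beta-\nu$, where $\nu$ is a sum of at most $e$ roots, and so
\[
\|\gamma\|\le R,\qquad\text{where }R=\|\beta\|+2d(\beta).
\]
The number $R$ does not depend on $F$. If $b$ bounds $|\lambda_i|$ on $\spn(\beta)$, then \eqref{eq:cas} gives $2(\gamma,\rho_F)\le R^2+2Rb$.
\end{proof}

\subsection{Good intervals}
We call a constant interval $J$ \emph{good} if $[N(J):L]=0$, and \emph{bad} otherwise.

\begin{prop}\label{prop:bad}
A family of pairwise disjoint bad intervals has at most $C$ members.
\end{prop}
\begin{proof}
For a constant interval $J$, let $N_F(J)\subset M_F$ be the $\lie g_F$-submodule generated by the $f_\alpha v$ with $\alpha$ a positive root of $\gl(J\cap F)$. Then $N(J)$ is the union of the $N_F(J)$. To generate $N_F(J)$ it is enough to use the simple roots of $\gl(J\cap F)$. These are simple roots of $\lie g_F$ because $J$ is an interval, and they are orthogonal to $\lambda$. So the corresponding $f_\alpha v$ are highest weight vectors for $\lie g_F$. Consequently, if $\lambda-\gamma$ is a weight of $N_F(J)$, then the expansion of $\gamma$ in simple roots of $\lie g_F$ involves a simple root of $\gl(J\cap F)$.

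Let $J_1,\dots,J_n$ be disjoint bad intervals. For each $a$, realise $L$ as a subquotient of $N(J_a)$ and lift $x$ to $N(J_a)$. Choose $F\supset F_0$ so large that each lift lies in the corresponding $N_F(J_a)$. Then $U(\lie g_F)x$ is a subquotient of every $N_F(J_a)$. Let $L_{\lie g_F}(\lambda-\gamma)$ be a simple quotient of it. By the previous paragraph $\gamma$ involves $n$ distinct simple roots of the form $\eps_i-\eps_j$. Hence $n\le(\gamma,\rho_F)\le C$.
\end{proof}

\begin{cor}\label{cor:good}
Every end has a good neighbourhood, and every constant interval is a finite disjoint union of good intervals.
\end{cor}
\begin{proof}
Singletons are good, and so are subintervals of good intervals. The module $N(J)$ is the directed union of the $N([i,j])$ with $[i,j]\subset J$, so every bad interval contains a bad interval of the form $[i,j]$.

Let $K$ be a nonempty constant interval, and suppose that all its nonempty initial segments are bad. Then $K$ has no least element. We can thus choose a bad interval $[i_1,j_1]\subset K$, then a bad interval $[i_2,j_2]\subset K$ with $j_2<i_1$, and so on. This contradicts Proposition \ref{prop:bad}. So $K$ has a nonempty good initial segment, and by symmetry a nonempty good final segment. This proves the first claim.

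The union $J_1$ of all good initial segments of $K$ contains no bad interval $[i,j]$, so it is good. Define $J_2$ in the same way from $K\setminus J_1$, and continue as long as the remainder is nonempty. By maximality the disjoint intervals $J_1\cup J_2$, $J_3\cup J_4,\ldots$ are bad. So the process stops after finitely many steps.
\end{proof}

In particular $\spn(\beta)$ is a disjoint union of finitely many good intervals $J_a$. By additivity of multiplicities $L$ is then a subquotient of the module \eqref{eq:par}, and so it satisfies the LAC with respect to $\bigoplus_a\gl(J_a)$.

\section{Verma modules: simple subquotients and multiplicities}\label{s:main}

\subsection{The completed order}
To each end $\tau$ we attach a new ordered set $T_\tau$, its \emph{tail}. It is a copy of $\ZZ_{<0}$ if $\tau$ is a lower side, and of $\ZZ_{>0}$ if $\tau$ is an upper side. Let $\widehat I$ be the disjoint union of $I$ and all the tails. We order it by placing the tails of a cut $c$ between $c$ and $I\setminus c$. If both sides of $c$ are ends the order is
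\[
c\quad<\quad\underbrace{\cdots<-2<-1}_{\text{tail of the lower side}}\quad<\quad\underbrace{1<2<\cdots}_{\text{tail of the upper side}}\quad<\quad I\setminus c .
\]
We extend $\lambda$ to a weight $\widehat\lambda$ of $\lie g(\widehat I)$. Its value on $T_\tau$ is the value of $\lambda$ on the constant neighbourhoods of $\tau$.

Let $I'$ be the union of $I$ and some of the tails. Among the elements of $I'$ below the tail of a lower side there is no greatest one. Among those above the tail of an upper side there is no least one. It follows that an element of $\Lambda^+(I')$ with finite span in $I'$ has the same span in $\widehat I$. We use this without further comment.

\begin{defn}
An element $\gamma\in\Lambda^+(\widehat I)$ is \emph{admissible} if its span is finite and the function $i\mapsto\gamma_i$ is non-decreasing on each tail.
\end{defn}

Let $\gamma$ be admissible. Put $K=\spn(\gamma)$ and $\lie s=\lie s_K\subset\lie g(\widehat I)$. Let $\lie r\subset\lie s$ be the standard parabolic subalgebra whose Levi factor has as roots those roots $\eps_i-\eps_j$ of $\lie s$ with $i,j$ in the same tail. Then $\widehat\lambda$ defines a character of $\lie r$, and we set
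\begin{equation}\label{eq:m}
m(\gamma)=\bigl[\Ind_{\lie r}^{\lie s}\CC_{\widehat\lambda}:L_{\lie s}(\widehat\lambda-\gamma)\bigr]
=\sum_{\sigma\in W_{\lie r}}\sgn(\sigma)\bigl[M_{\lie s}(\sigma\cdot\widehat\lambda):L_{\lie s}(\widehat\lambda-\gamma)\bigr].
\end{equation}
Here $W_{\lie r}$ is the Weyl group of the Levi factor, acting by the dot action of $\lie s$. The second equality is the character formula for parabolic Verma modules \cite[\S9.6]{Hum08}. Up to a central summand $\lie s$ is a finite dimensional semisimple Lie algebra. So the multiplicities on the right are given by values at $1$ of Kazhdan--Lusztig polynomials of the integral Weyl group of $\widehat\lambda$ \cite{BB81,BK81,Soe90}.

\subsection{The simple modules $\LL(\gamma)$}
The tails do not belong to $I$, but finitely many of them can be absorbed into it. A \emph{chart} consists of a finite set $\mathcal T$ of ends, pairwise disjoint constant neighbourhoods $J_\tau$ of these ends, and bijections $\varphi_\tau\colon J_\tau\cup T_\tau\to J_\tau$. Any finite set of ends has pairwise disjoint neighbourhoods, and the bijections exist because the $J_\tau$ are infinite.

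Given a chart, put $I'=I\cup\bigcup_{\tau\in\mathcal T}T_\tau$. The sets $J_\tau\cup T_\tau$ are intervals of $I'$. Extending the $\varphi_\tau$ by the identity gives a bijection $I'\to I$, and hence an isomorphism $\varphi\colon\lie g(I')\to\lie g$. It matches $\widehat\lambda$ with $\lambda$. If $\lie b'$ is the Borel subalgebra of $\lie g(I')$, then
\begin{equation}\label{eq:chart}
\varphi\Bigl(\lie b'+\sum_{\tau\in\mathcal T}\gl(J_\tau\cup T_\tau)\Bigr)=\lie b+\sum_{\tau\in\mathcal T}\gl(J_\tau).
\end{equation}

The chart is \emph{adapted} to an admissible $\gamma$ if $\spn(\gamma)\subset I'$ and $\gamma$ is non-decreasing on each $J_\tau\cup T_\tau$. The second condition holds as soon as the $J_\tau$ avoid $\spn(\gamma)$. So any finite family of admissible elements has a common adapted chart.

\begin{defn}
For admissible $\gamma$, let $\LL(\gamma)$ be the simple highest weight module $L_{\lie g(I')}(\widehat\lambda-\gamma)$, viewed as a $\lie g$-module through an adapted chart.
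\end{defn}

Thus $\LL(\gamma)$ is a simple highest weight module for the Borel subalgebra $\varphi(\lie b')$. If $\spn(\gamma)\subset I$ we may take $\mathcal T=\emptyset$, and we get $L(\lambda-\gamma)$.

\begin{lem}\label{lem:simples}
The isomorphism class of $\LL(\gamma)$ does not depend on the adapted chart. Moreover, $\LL(\gamma)\cong\LL(\gamma')$ only if $\gamma=\gamma'$.
\end{lem}
\begin{proof}
Lemma \ref{lem:twist}, applied to the intervals $J_\tau\cup T_\tau$ of $I'$, shows that the choice of the $\varphi_\tau$ does not matter. Neither does shrinking $J_\tau$, since a bijection chosen for a smaller neighbourhood extends by the identity to one for the larger.

Now add to $\mathcal T$ an end $\tau$, with $J_\tau$ disjoint from $\spn(\gamma)$ and from the other neighbourhoods. The weight $\widehat\lambda-\gamma$ is constant on $J_\tau\cup T_\tau$. So the old and the new simple module are the unique simple quotients of modules of the form \eqref{eq:par}, for the intervals $J_\tau\subset I'$ and $J_\tau\cup T_\tau\subset I'\cup T_\tau$ respectively. These two induced modules are identified by $\varphi_\tau$.

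Any two adapted charts are connected by these operations, which proves the first claim. For the second, use a chart adapted to both $\gamma$ and $\gamma'$ and compare highest weights.
\end{proof}

\subsection{The multiplicity theorem}
We can now describe the composition factors of an arbitrary Verma module.

\begin{thm}\label{thm:main}
Let $I$ be a totally ordered set, let $\lie g(I)$ be of type $A$, $B$, $C$ or $D$, and let $\lambda$ be any weight.
\begin{enumerate}[(i)]
\item Every simple subquotient of $M(\lambda)$ is isomorphic to $\LL(\gamma)$ for a unique admissible $\gamma$.
\item For every admissible $\gamma$ the multiplicity $[M(\lambda):\LL(\gamma)]$ is finite, and it equals the number $m(\gamma)$ of \eqref{eq:m}.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Uniqueness follows from Lemma \ref{lem:simples}. Let $L$ be a simple subquotient, and take $\beta$ as in Section \ref{s:lac}. If $\beta=0$ then $L=L(\lambda)=\LL(0)$, so assume $\beta\ne0$.

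\emph{Step 1: choosing a chart.} By Corollary \ref{cor:good} we can split $\spn(\beta)$ into finitely many good intervals, which we call blocks. After splitting off finitely many singletons, we may assume that each infinite block either has no least element or begins with a copy of $\ZZ_{>0}$. Likewise we may assume that it either has no greatest element or finishes with a copy of $\ZZ_{<0}$.

The set $\spn(\beta)$ has a least element, and in type $A$ also a greatest one. Hence a block with no least element is a neighbourhood of the upper side of a cut, and a block with no greatest element is a neighbourhood of the lower side of a cut. These sides are ends. Let $\mathcal T$ be the set of all of them, and choose a chart in which each $J_\tau$ lies in the corresponding block.

Each block $J$, together with the tails attached to it, forms an interval $J'$ of $I'$ which the chart maps onto $J$. Every infinite $J'$ begins with $\ZZ_{>0}$ and finishes with $\ZZ_{<0}$. Identifying $\lie g(I')$ with $\lie g$ through the chart, we have
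\[
\lie p:=\lie b+\sum_J\gl(J)=\lie b'+\sum_J\gl(J').
\]
The blocks are good, so $L$ is a subquotient of $P=\Ind_{\lie p}^{\lie g}\CC_\lambda$. This module is also a quotient of $M_{\lie g(I')}(\widehat\lambda)$.

\emph{Step 2: finding a highest weight vector.} Let $\lie u$ be the nilradical of $\lie p$. Every weight of $L$ has the form $\lambda-\gamma$, where $\gamma$ is a sum of roots of $\lie u$. For such $\gamma$ set
\[
D(\gamma)=\sum_c d_c(\gamma)\in\ZZ_{\ge0}\cup\{\infty\},
\]
where $c$ runs over the cuts of $I$ that split no block. Each root $\alpha$ of $\lie u$ has $D(\alpha)\ge1$. Indeed, $\eps_i-\eps_j$ crosses the cut which finishes with the block of $i$, or with $i$ itself if $i$ lies in no block, and the other roots cross $c=I$. Also $D(\beta)<\infty$, because two distinct cuts crossed by a root differ on its span, and $\spn(\beta)$ is a finite union of blocks.

Let $\Gamma$ be the set of those $\gamma$ with $L_{\lambda-\gamma}\ne0$ for which $D(\gamma)$ is minimal. Each of them is a sum of at most $D(\beta)$ roots, so the integers $(\gamma,\gamma)$ are bounded on $\Gamma$. Choose $\gamma\in\Gamma$ with $(\gamma,\gamma)$ maximal. The root vectors of the $\gl(J)$ act locally nilpotently on $L$, so $\Gamma$ is stable under finitary permutations of each block. Given the shape of the intervals $J'$, we may therefore assume that $\gamma$ is non-decreasing on each of them.

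Let $\alpha$ be a root of $\lie b'$. If it is a root of $\lie u$, then $\lambda-\gamma+\alpha$ is not a weight of $L$, by minimality of $D(\gamma)$. Otherwise $\alpha=\eps_i-\eps_j$ with $i<j$ in some $J'$. Subtracting $\alpha$ from $\gamma$ then leaves $D$ unchanged, while
\[
(\gamma-\alpha,\gamma-\alpha)=(\gamma,\gamma)+2(\gamma_j-\gamma_i)+2>(\gamma,\gamma).
\]
So again $\lambda-\gamma+\alpha$ is not a weight. We conclude that $L\cong L_{\lie g(I')}(\widehat\lambda-\gamma)$.

\emph{Step 3: admissibility.} As $L$ is a subquotient of $M_{\lie g(I')}(\widehat\lambda)$, Lemma \ref{lem:link} applied to $I'$ shows that $\gamma$ lies in $\Lambda^+(I')$ and has finite span. It is non-decreasing on each $J_\tau\cup T_\tau$ and vanishes on the tails outside $I'$. Thus $\gamma$ is admissible, the chart is adapted to it, and $L\cong\LL(\gamma)$.

\smallskip
(ii) Put $L=\LL(\gamma)$ and $K=\spn(\gamma)$. Choose a chart with $K\subset I'$, in which the $J_\tau$ avoid $K$ and satisfy $[N(J_\tau):L]=0$. If $L$ is a subquotient of $M(\lambda)$ this is possible by Corollary \ref{cor:good}, and otherwise the last condition is automatic. Let $P=M(\lambda)/\sum_\tau N(J_\tau)$. Then $[M(\lambda):L]=[P:L]$.

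By \eqref{eq:par} and \eqref{eq:chart}, the $\lie g(I')$-module $P$ is induced from the character $\widehat\lambda$ of $\lie p'=\lie b'+\sum_\tau\gl(J_\tau\cup T_\tau)$. In particular it is a quotient of $M_{\lie g(I')}(\widehat\lambda)$. Lemma \ref{lem:trunc}, applied to $I'$, gives
\[
[P:L]=\bigl[P^K:L_{\lie s_K}(\widehat\lambda-\gamma)\bigr].
\]
By the PBW theorem and \eqref{eq:span}, the $\lie s_K$-module $P^K$ is induced from the character $\widehat\lambda$ of $\lie p'\cap\lie s_K$. Since the $J_\tau$ avoid $K$, this subalgebra has the same roots as $\lie r$. So the right hand side is $m(\gamma)$.
\end{proof}

\subsection{Simplicity and finite length}
For a finite positive root $\alpha$ set $n_\alpha=2(\alpha,\lambda+\rho_F)/(\alpha,\alpha)$, where $F$ is a finite set containing $\spn(\alpha)$. This number does not depend on $F$. Let $R(\lambda)$ be the set of finite positive roots with $n_\alpha\in\ZZ_{>0}$.

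\begin{cor}\label{cor:simple}
If $\lambda$ is constant on some infinite interval, then $M(\lambda)$ has infinite length. Otherwise $M(\lambda)$ is simple if and only if $R(\lambda)$ is empty, and it has finite length if and only if $R(\lambda)$ is finite.
\end{cor}
\begin{proof}
An infinite constant interval contains a strictly increasing sequence of intervals $J_1\subset J_2\subset\cdots$. By \eqref{eq:par} and the PBW theorem the submodules $N(J_a)$ increase strictly.

Suppose no infinite interval is constant. Then there are no ends and $\widehat I=I$. By Theorem \ref{thm:main} the length of $M(\lambda)$ is $\sum_\gamma m(\gamma)$, where now $m(\gamma)=[M_{\lie s}(\lambda):L_{\lie s}(\lambda-\gamma)]$. By the theorems of Verma and of Bernstein, Gelfand and Gelfand \cite[\S5.1]{Hum08}, this number is nonzero exactly when $\lambda-\gamma$ is obtained from $\lambda$ by a chain of dot reflections in roots of $\lie s$, each of which lowers the weight. In particular the length is at least $1+|R(\lambda)|$.

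Assume $R(\lambda)$ is finite, and let $K_0$ be the union of the spans of its elements. The Weyl group of $\lie s_{K_0}$ permutes the positive roots that are not roots of $\lie s_{K_0}$. By induction on its length, a chain as above therefore uses only roots of $\lie s_{K_0}$. So only finitely many $\gamma$ have $m(\gamma)\neq0$, and if $R(\lambda)$ is empty only $\gamma=0$ does.
\end{proof}

\subsection{Examples}
Suppose that both sides of a cut $c$ are ends, and that $\widehat\lambda$ takes the same value on their two tails. Let $\gamma_c$ be the root $\eps_{-1}-\eps_1$ joining these tails. It is admissible, and \eqref{eq:m} reduces to a multiplicity in the Verma module of highest weight zero over $\lie{sl}(2)$. Hence
\[
[M(\lambda):\LL(\gamma_c)]=1 .
\]

\begin{ex}
Take $I=\QQ$, in any type. There are no finite roots. By Corollary \ref{cor:simple} the module $M(\lambda)$ is simple unless $\lambda$ is constant on some interval with more than one point. For instance it is simple if $\lambda$ takes only the values $0$ and $1$, each on a dense set.

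For $\lambda=0$, each irrational number defines a cut $c$ as above. So the module $M(0)$, which has countable dimension, has a continuum of pairwise non-isomorphic simple subquotients $\LL(\gamma_c)$. By Lemma \ref{lem:link} none of them has a highest weight vector for $\lie b$.
\end{ex}

\begin{ex}
Take type $A$ with the order $1<2<\cdots<-2<-1$ used in \cite{Zad22}, and let $\lambda=0$. The only ends are the two sides of the middle cut, so $\widehat I$ has order type $\ZZ_{>0}+\ZZ+\ZZ_{<0}$. The admissible $\gamma$ whose span avoids the middle copy of $\ZZ$ give highest weight modules $L(-\gamma)$ of the kind studied in \cite{PS19,Zad22}. The remaining simple subquotients of $M(0)$, the first of which is $\LL(\gamma_c)$, have no highest weight for $\lie b$. So they do not belong to the categories considered there.
\end{ex}

\begin{thebibliography}{DCPS16}

\bibitem[BB81]{BB81} A. Beilinson and J. Bernstein, \emph{Localisation de $\lie g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 15--18.

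\bibitem[BK81]{BK81} J.-L. Brylinski and M. Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic systems}, Invent. Math. \textbf{64} (1981), 387--410.

\bibitem[CP19]{CP19} K. Coulembier and I. Penkov, \emph{On an infinite limit of BGG categories $\mathcal O$}, Mosc. Math. J. \textbf{19} (2019), 655--693.

\bibitem[DCPS16]{DCPS16} E. Dan-Cohen, I. Penkov and V. Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. \textbf{289} (2016), 250--278.

\bibitem[DP99]{DP99} I. Dimitrov and I. Penkov, \emph{Weight modules of direct limit Lie algebras}, Internat. Math. Res. Notices (1999), no. 5, 223--249.

\bibitem[Hum08]{Hum08} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Graduate Studies in Mathematics, vol. 94, Amer. Math. Soc., 2008.

\bibitem[Nam17]{Nam17} T. Nampaisarn, \emph{On categories $\mathcal O$ for root-reductive Lie algebras}, arXiv:1711.11234.

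\bibitem[PH22]{PH22} I. Penkov and C. Hoyt, \emph{Classical Lie algebras at infinity}, Springer Monographs in Mathematics, Springer, 2022.

\bibitem[PP16]{PP16} I. Penkov and A. Petukhov, \emph{Annihilators of highest weight $\lie{sl}(\infty)$-modules}, Transform. Groups \textbf{21} (2016), 821--849.

\bibitem[PS19]{PS19} I. Penkov and V. Serganova, \emph{Large annihilator category $\mathcal O$ for $\lie{sl}(\infty)$, $\lie o(\infty)$, $\lie{sp}(\infty)$}, J. Algebra \textbf{532} (2019), 152--182.

\bibitem[Soe90]{Soe90} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[Zad22]{Zad22} P. Zadunaisky, \emph{Highest weight categories of $\gl(\infty)$-modules}, arXiv preprint, May 2022.

\end{thebibliography}

\end{document}
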